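\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\bx}{\mathbin{\square}}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\dens}{dens}

\begin{document}
\title[Isometries between JB$^*$-triples]{Isometries between JB$^*$-triples:\\ the optimal size of the remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mori proved that a linear isometry of finite corank between unital C$^*$-algebras is a unitary multiple of a Jordan $^*$-homomorphism modulo a finite-dimensional ideal. We extend this theorem to arbitrary JB$^*$-triples and find the optimal bound: an isometry of corank $d$ preserves triple products modulo an ideal of dimension at most $d(d+1)/2$. For C$^*$-algebras, unital or not, the ideals that occur are exactly the algebras $\bigoplus_j\MM_{n_j}$ with $\sum_j(2n_j-1)\leq d$. For C$^*$-algebras we also remove the assumption of finite corank: if the cokernel is infinite-dimensional, its density character bounds that of the ideal.
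\end{abstract}

\maketitle

\section{Introduction}
All Banach spaces below are complex. Isometries are linear and need not be surjective. The letters $E,F$ stand for JB$^*$-triples, and $\A,\B$ for C$^*$-algebras, which are unital only when we say so. A C$^*$-algebra is a JB$^*$-triple under $\{x,y,z\}=(xy^*z+zy^*x)/2$. Hilbert spaces, spaces of rectangular matrices and JB$^*$-algebras are further examples. By an \emph{ideal} we mean a closed triple ideal; in a C$^*$-algebra this is the same as a closed two-sided ideal.

Kadison's description \cite{K} of surjective isometries between unital C$^*$-algebras has the following extension.

\begin{theorem}[Kaup {\cite[Proposition 5.5]{Ka}}]
A linear bijection between JB$^*$-triples is an isometry if and only if it preserves the triple product.
\end{theorem}

For a general isometry $\Phi\colon E\to F$, put
\[
\delta(x)=\Phi(\{x,x,x\})-\{\Phi(x),\Phi(x),\Phi(x)\},\qquad x\in E.
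\]
We call the ideal $D(\Phi)\subset F$ generated by these elements the \emph{defect ideal}. By polarization, it is the smallest ideal modulo which $\Phi$ is a triple homomorphism. Our subject is the size of $D(\Phi)$ in terms of the cokernel $F/\Phi(E)$, whose dimension is the \emph{corank} of $\Phi$.

\subsection{Nonsurjective isometries}
Holszty\'nski \cite{H} showed that an isometry $C(X)\to C(Y)$ is a weighted composition operator on a closed subset of $Y$. For C$^*$-algebras and JB$^*$-triples there are local results of Chu and Wong \cite{CW}, Chu and Mackey \cite{CM}, and Apazoglou and Peralta \cite{AP}. They say that on each singly generated subtriple, $\Phi$ respects triple products after a compression in the bidual. Cheung, Li and Poon \cite{CLP} described the isometries $\MM_n\to\MM_k$ of matrix algebras for $k\leq 2n-1$.

\subsection{Isometries of finite corank}
In the commutative case these were studied in connection with isometric shifts; see \cite{GHJR}, \cite{JW}. The work closest to ours is that of Mori \cite{M}. If $\A,\B$ are unital, let $I(\Phi)$ be the ideal generated by $D(\Phi)$, $1-\Phi(1)^*\Phi(1)$ and $1-\Phi(1)\Phi(1)^*$. It is the smallest ideal modulo which $\Phi(1)$ is unitary and $\Phi(1)^*\Phi(\cdot)$ is a Jordan $^*$-homomorphism. The main theorem of \cite{M} amounts to the following.

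\begin{theorem}[Mori \cite{M}]\label{mori}
If $\A,\B$ are unital and $\Phi\colon\A\to\B$ is an isometry of finite corank, then $I(\Phi)$ is finite-dimensional.
\end{theorem}

Apart from the case of corank one, no bound for $\dim I(\Phi)$ is given there. The last question of \cite{M} asks for versions of the theorem for other Banach spaces with algebraic structure.

\subsection{Main results of this paper}
We answer that question for all complex JB$^*$-triples, with the best possible bound.

\begin{theorem}\label{main}
Let $\Phi\colon E\to F$ be an isometry of corank $d<\infty$ between JB$^*$-triples. Put $D=D(\Phi)$ and $K=\Phi^{-1}(D)$. Then $D$ is a direct sum of at most $d$ Cartan factors, and
\[
\dim D\leq\frac{d(d+1)}2,\qquad \dim K\leq\frac{d(d-1)}2 .
\]
Both bounds are attained for every $d$. Moreover, there are decompositions into ideals $E=K\oplus E'$ and $F=D\oplus F'$, together with
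\begin{itemize}
\item an injective triple homomorphism $J\colon E'\to F'$ of finite corank, and
\item a contraction $\Theta\colon E\to D$ that is isometric on $K$,
\end{itemize}
such that $\Phi(k+x)=\Theta(k+x)+J(x)$ for all $k\in K$, $x\in E'$.
\end{theorem}

Conversely, every map of this form is an isometry, by the argument used in \cite{M}. Indeed, $\|J(x)\|=\|x\|$, which settles the case $\|x\|\geq\|k\|$. Otherwise $\Theta(k\pm x)$ have norm at most $\|k\|$ and their mean has norm $\|k\|$, so both have norm $\|k\|$.

For C$^*$-algebras we obtain a result with no hypothesis on the isometry. We write $\dens$ for the density character.

\begin{theorem}\label{cstar}
Let $\Phi\colon\A\to\B$ be an isometry between C$^*$-algebras, and let $\mathcal I=D(\Phi)$. If both algebras are unital, we may also take $\mathcal I=I(\Phi)$.
\begin{itemize}
\item[(a)] If $\Phi$ has corank $d<\infty$, then $\mathcal I\cong\MM_{n_1}\oplus\dots\oplus\MM_{n_m}$, where $m\geq0$ and
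\begin{equation}\label{list}
\sum_{j=1}^m(2n_j-1)\leq d.
\end{equation}
In particular $\dim\mathcal I\leq(d+1)^2/4$. Every list satisfying \eqref{list} occurs for some isometry of corank $d$ between unital C$^*$-algebras.
\item[(b)] If $\Phi$ has infinite corank, then $\dens\mathcal I\leq\dens(\B/\Phi(\A))$. Equality occurs for every infinite cardinal.
\end{itemize}
\end{theorem}

\subsection{Remarks on the main theorems}
Two immediate consequences are worth recording.

\begin{corollary}
If $F$ has no nonzero ideal of dimension at most $d(d+1)/2$, then every isometry of corank at most $d$ from a JB$^*$-triple into $F$ is a triple homomorphism.
\end{corollary}

\begin{corollary}
Let $\A,\B$ be unital, and suppose that $\B$ has no nonzero separable ideal, as is the case for the Calkin algebra and for II$_1$ factors. If an isometry $\Phi\colon\A\to\B$ has separable cokernel, then $\Phi(1)$ is unitary and $\Phi(1)^*\Phi(\cdot)$ is a Jordan $^*$-homomorphism.
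\end{corollary}

Mori's proof studies the images of unitaries. A JB$^*$-triple may have no unitaries even in its bidual, and extreme points are not an adequate substitute (Example \ref{extreme}). We use minimal tripotents instead. If the image of a minimal tripotent is not a tripotent, then a certain Peirce component of the range is isotropic for a nonzero quadratic form, or some Peirce component is missed for a simpler reason. An induction adds up these losses of dimension. Theorem \ref{mori} is not used. For infinite corank we treat only C$^*$-algebras.

\subsection{Structure of this paper}
Section \ref{examples} contains the examples that show optimality, and Section \ref{prelim} lists the facts we need about JB$^*$-triples. Theorems \ref{main} and \ref{cstar} are proved in Sections \ref{secmain} and \ref{seccstar}. We end with some open problems.

\section{Examples of isometries}\label{examples}

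\begin{example}\label{symmetric}
Let $\mathbb S_n$ be the Cartan factor of symmetric $n\times n$ matrices. For $d\geq2$, the isometry $\mathbb S_{d-1}\ni x\mapsto x\oplus\frac12x_{11}\in\mathbb S_d$ has corank $d$. It sends a tripotent to an element that is not a tripotent, and $\mathbb S_d$ is simple. Hence $D=\mathbb S_d$ and $K=\mathbb S_{d-1}$, so both bounds of Theorem \ref{main} are attained. For $d=1$ use $\CC\ni\lambda\mapsto(\lambda,\lambda/2)\in\CC\oplus\CC$.
\end{example}

\begin{example}\label{algebras}
Given a list satisfying \eqref{list}, put $k=d-\sum_j(2n_j-1)$ and define
\[
\Phi\colon\CC\oplus\bigoplus_j\MM_{n_j-1}\to\CC^{1+k}\oplus\bigoplus_j\MM_{n_j},\qquad
(\lambda,(x_j))\mapsto\bigl(\lambda,\dots,\lambda,(x_j\oplus\tfrac\lambda2)\bigr).
\]
This is an isometry of corank $d$. Computing $\delta(1,0)$ gives $D(\Phi)=I(\Phi)=\bigoplus_j\MM_{n_j}$. Similarly, for any unital $\B_0$, the isometry $\CC\ni\lambda\mapsto(\lambda,\frac\lambda2 1)\in\CC\oplus\B_0$ has $D(\Phi)=I(\Phi)=\B_0$, and its cokernel is isomorphic to $\B_0$. This proves the optimality assertions of Theorem \ref{cstar}.
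\end{example}

\begin{example}\label{sporadic}
For $x$ in the Hilbert space $\ell_2^3$, put
\[
\Phi(x)=\begin{pmatrix}x_2&x_3&0\\-x_1&0&x_3\end{pmatrix}\in\MM_{2,3}.
\]
Then $\Phi(x)\Phi(x)^*=|x_3|^2I+hh^*$ with $h=(x_2,-x_1)^t$. So the singular values of $\Phi(x)$ are $\|x\|$ and $|x_3|$. Thus $\Phi$ is an isometry of corank $3$ with $\dim D(\Phi)=6$. This is another extremal case, and here the corank is too small for the remainder to have a row and a column of its own.
\end{example}

\begin{example}\label{extreme}
The isometry $\ell_\infty^2\ni x\mapsto(x,x/\sqrt2)\in\ell_\infty^2\oplus_\infty\ell_2^2$ sends extreme points of the unit ball to extreme points, but it is not a triple homomorphism.
\end{example}

\section{Preliminaries}\label{prelim}
General references are \cite{C} and, in finite dimensions, \cite{L}.

\subsection{Tripotents}
Write $x\bx y=\{x,y,\cdot\}$ and $Q(x)=\{x,\cdot,x\}$. A tripotent $e\in E$ gives the Peirce spaces $E_k(e)=\ker(e\bx e-k/2)$, $k=0,1,2$, with contractive projections $P_k(e)$, where $P_2(e)=Q(e)^2$. One has
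\[
\{E_i(e),E_j(e),E_k(e)\}\subset E_{i-j+k}(e),\qquad E_2(e)\bx E_0(e)=E_0(e)\bx E_2(e)=0.
\]
The space $E_2(e)$ is a JB$^*$-algebra with unit $e$ and involution $Q(e)$. Orthogonal elements satisfy $\|x+y\|=\max\{\|x\|,\|y\|\}$, and the Peirce projections of orthogonal tripotents commute. Injective triple homomorphisms are isometric.

The bidual of a JB$^*$-triple is a JBW$^*$-triple. In a JBW$^*$-triple $M$ the product is separately weak$^*$-continuous, and weak$^*$-closed ideals are direct summands \cite{BT}. We use the following facts.

\begin{itemize}
\item[(T1)] If $\|x\|\leq1$ and $P_2(e)x=e$, then $x-e\in E_0(e)$ \cite[Lemma 1.6]{FR1}. Since $e$ is extreme in the unit ball of $E_2(e)$, it follows that $\|e\pm x\|\leq1$ implies $x\in E_0(e)$.
\item[(T2)] An element $y\in M$ of norm one has a spectral resolution by tripotents indexed by Borel subsets of $(0,1]$. Let $s(y)$ be the tripotent belonging to $\{1\}$. The normal functionals $\varphi$ with $\|\varphi\|=\varphi(y)=1$ are exactly the normal states of $M_2(s(y))$ composed with $P_2(s(y))$ \cite{ER}, \cite{FR1}.
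\item[(T3)] A tripotent $e\neq0$ is \emph{minimal} if $M_2(e)=\CC e$. Every other nonzero tripotent of $M$ is a sum of two nonzero orthogonal tripotents. For minimal $e$, write $P_2(e)x=\psi_e(x)e$. The functionals $\psi_e$ are the extreme points of the unit ball of $M_*$. The formula $2\{x,y,e\}=\langle x,y\rangle e$ defines an inner product on $M_1(e)$ \cite[Proposition 4, Lemma 1.5]{FR1}.
\item[(T4)] The span $\soc M$ of the minimal tripotents is a subtriple, and each of its elements is a linear combination of orthogonal minimal tripotents. Its weak$^*$-closure $M_{\rm at}$ is an ideal and an $\ell_\infty$-sum of Cartan factors, the \emph{Cartan summands} of $M$. Write $M=M_{\rm at}\oplus M_{\rm na}$. The norm of the component of $x$ in $M_{\rm at}$ is $\sup_e|\psi_e(x)|$. If $M=E^{**}$, the projection onto $M_{\rm at}$ is isometric on $E$ \cite{FR1}, \cite{FR2}.
\end{itemize}
We call $M$ \emph{atomic} if $M=M_{\rm at}$. Then every nonzero tripotent dominates a minimal one.

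\subsection{Cartan factors}
A Cartan factor $C$ has a rank $r$ and multiplicities $a,b$:
\[
\begin{array}{l|l}
C&(r,a,b)\\\hline
p\times q\text{ matrices }\MM_{p,q},\ p\leq q&(p,2,q-p)\\
\text{symmetric }n\times n\text{ matrices}&(n,1,0)\\
\text{antisymmetric matrices of size }2n\text{ or }2n+1&(n,4,0)\text{ or }(n,4,2)\\
\text{spin factor of dimension }n\geq3&(2,n-2,0)\\
\text{exceptional factors}&(2,6,4),\ (3,8,0)
\end{array}
\]
Sizes may be infinite. We denote every infinite value by $\infty$, and put $b=0$ if $r=\infty$. The value of $a$ plays no role if $r=1$. A factor with $r\geq2$ and $a=2$ is a space of rectangular matrices. We have
\begin{equation}\label{dim}
\dim C=r\bigl(1+b+\tfrac a2(r-1)\bigr).
\end{equation}
Put $\tau(C)=1+b+a(r-1)$. This number is finite exactly when $\dim C$ is. The next facts can be read off from the list; see also \cite{L}.

\begin{itemize}
\item[(C1)] If $v$ is minimal, then $C_2(v)+C_1(v)$ lies in $\soc C$ and has dimension $\tau(C)$. If $u,v$ are orthogonal and minimal, then $\dim(C_1(u)\cap C_1(v))=a$. If $u$ is a sum of $\rho<\infty$ orthogonal minimal tripotents, then $C_2(u)$ is reflexive, and $C_0(u)$ is zero for $\rho=r$ and a Cartan factor of type $(r-\rho,a,b)$ for $\rho<r$.
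\item[(C2)] Call a finite-dimensional subtriple $C'\subset C$ a \emph{finite subfactor} if it is a Cartan factor whose minimal tripotents are minimal in $C$. Then $\soc C$ is the directed union of the finite subfactors, and $\tau(C)=\sup\tau(C')$.
\item[(C3)] If $\dim C<\infty$, the identity component of the automorphism group is a compact Lie group that acts transitively on the minimal tripotents. The multiples of minimal tripotents form a complex algebraic cone of dimension $\tau(C)$.
\end{itemize}

\section{Proof of the main theorem}\label{secmain}
In this section $\Phi\colon M\to W$ is a weak$^*$-continuous isometry of corank $d<\infty$ between JBW$^*$-triples.

\subsection{Images of minimal tripotents}
For a minimal tripotent $e\in M$, put
\[
u(e)=s(\Phi(e)),\qquad w(e)=\Phi(e)-u(e).
\]
Pulling back norming functionals, as we do next, goes back to \cite{H} and \cite{CM}. The perturbation argument is related to \cite{AW}, \cite{FMP} and to the description of extreme points in \cite[Section 3]{M}.

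\begin{lemma}\label{minimal}
We have $u(e),w(e)\in\soc W$, $u(e)\neq0$ and $\|w(e)\|<1$. Moreover, with $u=u(e)$,
\begin{equation}\label{basic}
P_2(u)\Phi(x)=\psi_e(x)u\quad(x\in M),\qquad \Phi^{-1}(W_0(u))=M_0(e).
\end{equation}
\end{lemma}
\begin{proof}
Put $y=\Phi(e)$ and let $\varepsilon>0$. Suppose that $v_0,\dots,v_d$ are nonzero orthogonal tripotents which are either spectral tripotents of $y$ for disjoint subsets of $[\varepsilon,1-\varepsilon]$, or all dominated by the spectral tripotent of one point of this interval. Their span meets $\Phi(M)$ nontrivially. So there is $x$ with $\Phi(x)=\sum c_jv_j$ and $c_k=\max_j|c_j|=1$ for some $k$. Then $\|y\pm\varepsilon\Phi(x)\|\leq1$, so $x\in M_0(e)$ by (T1). Hence $\|e+x\|=1$, whereas $\|y+\Phi(x)\|\geq1+\varepsilon$. This is impossible.

Thus $y$ has at most $d$ spectral values in $(0,1)$, and each corresponding tripotent is a sum of at most $d$ minimal ones. So $w(e)\in\soc W$ and $\|w(e)\|<1$, which forces $u\neq0$.

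If $\varphi$ is a normal state of $W_2(u)$, then $\varphi P_2(u)\Phi$ is a normal contractive functional with value $1$ at $e$. It therefore equals $\psi_e$. This proves the first identity in \eqref{basic}. It follows that $\dim W_2(u)\leq d+1$, so $u\in\soc W$.

If $x\in M_0(e)$ and $\|x\|\leq1$, then (T1) applied to $\Phi(e+x)$ gives $\Phi(x)\in W_0(u)$. Conversely, if $\Phi(x)\in W_0(u)$, then $\|y\pm t\Phi(x)\|\leq1$ for small $t>0$, because $\|w(e)\|<1$. So $x\in M_0(e)$.
\end{proof}

In particular $\Phi(\soc M)\subset\soc W$, and $e\perp f$ implies $u(e)\perp u(f)$. If $w(e)=0$ for all $e$, then $\Phi$ preserves cubes on $\soc M$. By polarization and weak$^*$-density we conclude:
\begin{equation}\label{criterion}
\text{for atomic $M$, $\Phi$ is a triple homomorphism if and only if all $w(e)$ vanish.}
\end{equation}

Let $\ell(e)$ be the codimension of $(1-P_0(u))\Phi(M)$ in $W_2(u)+W_1(u)$, where $u=u(e)$. By \eqref{basic}, $\Phi$ restricts to an isometry
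\begin{equation}\label{restrict}
\Phi_e\colon M_0(e)\to W_0(u(e))\quad\text{of corank } d-\ell(e).
\end{equation}

\subsection{Isometries into a Cartan factor}
In this subsection $M$ is atomic and $W=C$ is a Cartan factor of type $(r,a,b)$.

Suppose that $u=u(e)$ is minimal. Write $w=w(e)=\sum_{k=1}^\sigma\mu_kv_k$ with orthogonal minimal $v_k$ and $0<\mu_k<1$. Put
\[
\Lambda=P_1(u)\Phi(M),\qquad T\omega=2\{u,\omega,w\}\quad(\omega\in C_1(u)).
\]
By \eqref{basic}, $P_1(u)\Phi$ maps $M_1(e)$ bijectively onto $\Lambda$, and $\ell(e)$ is the codimension of $\Lambda$ in $C_1(u)$.

The space $C_1(u)$ is the direct sum of $C_1(u)\cap C_0(\sum v_k)$ and the $a$-dimensional spaces $S_k=C_1(u)\cap C_1(v_k)$. The conjugate-linear map $T$ vanishes on the first summand. On $S_k$ it is $\mu_k$ times the involution $Q(u+v_k)$. Therefore
\[
(1-T)^{-1}=(1-T^2)^{-1}+B,\qquad B=T(1-T^2)^{-1}.
\]
The first term is linear, while $B$ is conjugate-linear with range $S=\bigoplus S_k$.

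\begin{lemma}\label{isotropy}
Suppose that $u(e)$ is minimal.
\begin{itemize}
\item[(i)] For minimal $f$ near $e$, the tripotent $u(f)$ is minimal and depends smoothly on $f$. Every vector of $(1-T)^{-1}\Lambda$ is the derivative at $0$ of $u(e(t))$ for some smooth curve of minimal tripotents with $e(0)=e$.
\item[(ii)] $\langle\eta',B\eta\rangle=0$ for all $\eta,\eta'\in\Lambda$.
\item[(iii)] $2\ell(e)\geq a\sigma$.
\end{itemize}
\end{lemma}
\begin{proof}
For any minimal $f$, the operator $\Phi(f)\bx\Phi(f)$ is diagonalizable with finite spectrum, and its eigenprojection for $1$ is $P_2(u(f))$. For $f=e$ this projection has rank one. Hence, for $y$ near $\Phi(e)$, the Riesz projection $\Pi(y)$ of $y\bx y$ for a small disc about $1$ has rank one and is smooth in $y$. For $f$ near $e$ it follows that $P_2(u(f))=\Pi(\Phi(f))$. So $u(f)=\Pi(\Phi(f))\Phi(f)$ is minimal and smooth in $f$.

Let $z\in M_1(e)$ and $\eta=P_1(u)\Phi(z)$. The operator $2(z\bx e-e\bx z)$ is a triple derivation. So $e(t)=\exp(2t(z\bx e-e\bx z))e$ is a curve of minimal tripotents, and $\dot e(0)=z$. Put $u_t=u(e(t))$ and $w_t=w(e(t))$, and let $\omega,\dot w$ be their derivatives at $0$. Then $\Phi(z)=\omega+\dot w$.

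Differentiating $\{u_t,u_t,u_t\}=u_t$ gives $P_0(u)\omega=0$. Differentiating $\{u_t,u_t,w_t\}=0$ gives
\[
\{u,u,\dot w\}=-\{u,P_1(u)\omega,w\}\in C_1(u).
\]
Thus $P_2(u)\dot w=0$. Since $P_2(u)\Phi(z)=0$, we get $\omega\in C_1(u)$. Now $P_1(u)\dot w=-T\omega$, so $\eta=(1-T)\omega$. This proves (i).

If $P_2(u)\xi=0$, then $Q(u)\xi=0$, and hence
\[
\frac{d}{dt}\Big|_{t=0}Q(u_t)^2\xi=Q(u)\bigl(2\{\omega,\xi,u\}\bigr)=\langle P_1(u)\xi,\omega\rangle u .
\]
Let $z'\in M_1(e)$ and $\eta'=P_1(u)\Phi(z')$. The same computation in $M$ shows that $\psi_{e(t)}(z')$, which vanishes at $0$, has derivative $\langle z',z\rangle$ there. Differentiating $P_2(u_t)\Phi(z')=\psi_{e(t)}(z')u_t$, we obtain
\[
\langle\eta',(1-T^2)^{-1}\eta\rangle+\langle\eta',B\eta\rangle=\langle z',z\rangle .
\]
The middle term is linear in $z$ and the other two are conjugate-linear in $z$. This gives (ii).

By (ii), $\Lambda\cap B\Lambda=0$, so $\dim B\Lambda\leq\ell(e)$. Also $B\Lambda$ has codimension at most $\ell(e)$ in $S$. Hence $a\sigma=\dim S\leq2\ell(e)$.
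\end{proof}

The case $a=2$, $\ell(e)=1$, which occurs in Example \ref{sporadic}, needs a separate argument.

\begin{lemma}\label{rectangular}
Let $M$ be a finite-dimensional Cartan factor and $C=\MM_{p,q}$ with $p,q<\infty$. If $u(e)$ is minimal, $w(e)\neq0$ and $\ell(e)=1$, then $d\geq2\min\{p,q\}-1$.
\end{lemma}
\begin{proof}
Let $N$ be the orthogonal complement of $\Phi(M)$ for the trace inner product, so that $\dim N=d$. For minimal $f$ near $e$, the tripotent $u(f)$ is minimal, $w(f)\neq0$, and $\ell(f)=\dim C_1(u(f))-\dim M_1(f)=1$. By Lemma \ref{isotropy}(iii),
\[
u(f)=\xi_1\zeta_1^*,\qquad w(f)=\mu\,\xi_2\zeta_2^*,\qquad 0<\mu<1,
\]
with orthonormal pairs $\xi_1,\xi_2\in\CC^p$ and $\zeta_1,\zeta_2\in\CC^q$ depending on $f$. Extend these to orthonormal bases and let $E_{ij}=\xi_i\zeta_j^*$. For the objects attached to $f$ we have
\[
T\eta=\mu(\overline{\eta_{21}}E_{12}+\overline{\eta_{12}}E_{21}),\qquad
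\langle\eta,B\eta\rangle=\frac{2\mu}{1-\mu^2}\,\eta_{12}\eta_{21}.
\]
By Lemma \ref{isotropy}(ii), the hyperplane $\Lambda$ is $\{\eta_{12}=0\}$ or $\{\eta_{21}=0\}$. So $N\cap C_1(u(f))$ is $\CC\xi_1\zeta_2^*$ or $\CC\xi_2\zeta_1^*$. The two alternatives are mutually exclusive, and each is a closed condition on $f$. After transposing if necessary, we may assume that the first holds for all $f$ near $e$.

For $\xi\in\CC^p$, put $N_\xi=\{\zeta\mid\xi\zeta^*\in N\}$. If $\zeta\in N_{\xi_1}$, then $\xi_1\zeta^*$ is orthogonal to $\Phi(f)$. So $\zeta\perp\zeta_1$, that is, $\xi_1\zeta^*\in C_1(u(f))$. Hence $N_{\xi_1}=\CC\zeta_2$.

Now take $f=e$. The space $\Lambda$ contains every $\eta=\sum_{i\geq2}c_iE_{i1}$, and the first column of $(1-T)^{-1}\eta$ is
\[
(0,\ c_2/(1-\mu^2),\ c_3,\dots,c_p)^t .
\]
By Lemma \ref{isotropy}(i), the map $f\mapsto\CC\xi_1$ into the projective space of $\CC^p$ is a submersion at $e$. Consequently $N_\xi$ is a line for all $\xi$ in a neighbourhood $U\subset\CC^p$ of $\xi_1$. Being a kernel of constant dimension, this line depends continuously on $\xi$. Shrinking $U$, we write $N_\xi=\CC\zeta(\xi)$, where $\zeta$ is continuous and one of its coordinates is identically $1$.

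The function $\zeta$ is not constant. Otherwise $\CC^p\zeta_2^*\subset N$, contradicting $\Phi(e)\zeta_2\neq0$. Let $\overline h$ be a nonconstant coordinate of $\zeta$, and let $\mathcal L$ be the space of linear forms on $\CC^p$, restricted to $U$. The dimension of the span of the matrices $\xi\zeta(\xi)^*$, $\xi\in U$, equals the dimension of the span of their entries as functions on $U$. Hence $d\geq\dim(\mathcal L+h\mathcal L)$.

Suppose that $hl_i=m_i$ for $i=1,2$, where $l_i,m_i\in\mathcal L$ and $l_1,l_2$ are independent. Then $m_1l_2=m_2l_1$ as polynomials, so $m_1$ is a multiple of $l_1$. By continuity $h$ is constant, a contradiction. Thus $\dim(\mathcal L+h\mathcal L)\geq2p-1$.
\end{proof}

\begin{proposition}\label{factor}
If $\Phi\colon M\to C$ is not a triple homomorphism, then $r\geq2$ and
\begin{equation}\label{bounds}
d\geq1+b+\lceil a/2\rceil(r-1),\qquad\text{and}\qquad d\geq2r-1\ \text{ if }a\geq2.
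\end{equation}
In particular, $C$ is finite-dimensional.
\end{proposition}
\begin{proof}
By \eqref{criterion} there is a minimal $f$ with $w(f)\neq0$. Since $w(f)\perp u(f)$, we have $r\geq2$. We argue by induction on $d$, assuming the result for all smaller coranks. There are three cases.\medskip

\noindent\underline{Case 1} Suppose that $M$ is not a Cartan factor. Write $M=M'\oplus M''$ with $f\in M'$ and $M''\neq0$, and choose a minimal $e\in M''$. Let $u=u(e)$ be a sum of $\rho$ orthogonal minimal tripotents, and let $v\leq u(f)$ be minimal. By \eqref{basic}, $\Phi(M')\subset C_0(u)$ and $\Phi(M'')\subset C_0(v)$. So the projection $P_1(v)P_1(u)$, which has rank $a\rho$, annihilates $\Phi(M)$. Hence $\ell(e)\geq a\rho$.

The isometry $\Phi_e$ of \eqref{restrict} is not a triple homomorphism, because $f\in M_0(e)$. Its target has type $(r-\rho,a,b)$. Adding $a\rho$ to the inequalities \eqref{bounds} for $\Phi_e$ gives \eqref{bounds} for $\Phi$.\medskip

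\noindent\underline{Case 2} Suppose that no $u(e)$ is minimal. We claim that $\Phi(M)$ contains no minimal tripotent. If $\Phi(x)=v$ is minimal, then $\psi_v\Phi$ norms $x$, so $s(x)\neq0$. Choose a minimal $e\leq s(x)$. By \eqref{basic}, $P_2(u(e))v=u(e)$. Then (T1) and the minimality of $v$ give $u(e)=v$, a contradiction.

Thus, in each finite subfactor $C'\subset C$, the cone in (C3) meets a subspace of codimension at most $d$ only at $0$. By the projective dimension theorem, $d\geq\tau(C')$. Hence $d\geq\tau(C)$, which implies \eqref{bounds}.\medskip

\noindent\underline{Case 3} Suppose that $M$ is a Cartan factor and that $u(e_1)$ is minimal for some $e_1$. If $M$ has rank at least $2$, choose a minimal $e_2\perp e_1$. Take a finite subfactor containing $f$ and the $e_i$, and let $G$ be the identity component of its automorphism group. The functions $g\mapsto\delta(ge_i)$ are real-analytic on $G$, and by transitivity they are not identically zero. So $w(ge_i)\neq0$ for all $g$ in a dense open subset of $G$. Also $u(ge_1)$ is minimal for $g$ near the identity. Choose $g$ with all these properties and put $e=ge_1$.

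Lemma \ref{isotropy}(iii) gives $\ell(e)\geq\lceil a/2\rceil$. We claim that the corank $d'=d-\ell(e)$ of $\Phi_e$ satisfies
\[
d'\geq1+b+\lceil a/2\rceil(r-2),\qquad\text{and}\qquad d'\geq2r-3\ \text{ if }a\geq2 .
\]
If $M$ has rank at least $2$, this is the induction hypothesis, since $w(ge_2)\neq0$. If $M$ has rank one, then $M_0(e)=0$, and so
\[
d'=\dim C_0(u(e))\geq\tau(C_0(u(e)))=1+b+a(r-2),
\]
which also proves the claim.

The first inequality in \eqref{bounds} follows. In particular $C$, and hence $M$, is finite-dimensional. The second inequality follows as well, unless $a=2$ and $\ell(e)=1$. That case is Lemma \ref{rectangular}.
\end{proof}

\subsection{The general case}
Let $E\to F$ be an isometry of corank $d$. We put $M=E^{**}$ and $W=F^{**}$, and write $\Phi$ also for the bidual map, which has the same corank. For a Cartan summand $C$ of $W$, let $P_C$ be the projection onto $C$ and put $\Phi_C=P_C\Phi$.

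\begin{lemma}\label{nonatomic}
We have $\Phi(M_{\rm na})\cap\soc W=0$.
\end{lemma}
\begin{proof}
Suppose that $x\in M_{\rm na}$ has norm one and $\Phi(x)\in\soc W$. By (T2) and (C1), the set of $\varphi\in F^*$ with $\|\varphi\|=\varphi(\Phi(x))=1$ is nonempty and weakly compact. By the Hahn--Banach theorem, its image in $E^*$ is the whole face $\{\psi\mid\|\psi\|=\psi(x)=1\}$ of the unit ball. This face therefore has an extreme point, which is some $\psi_e$. But $\psi_e$ vanishes on $M_{\rm na}$.
\end{proof}

\begin{lemma}\label{assign}
For each Cartan summand $M'$ of $M$ there is a Cartan summand $C$ of $W$ such that $P_Cu(e)\neq0$ for all minimal $e\in M'$.
\end{lemma}
\begin{proof}
Let $M''\subset M'$ be a finite subfactor. Since $\Phi(M'')\subset\soc W$, we have $\Phi_C(M'')\neq0$ for only finitely many $C$, and each such image lies in a finite subfactor $C'\subset C$. The function
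\[
e\mapsto\det\bigl(1-\Phi_C(e)\bx\Phi_C(e)|_{C'}\bigr)
\]
is real-analytic on the connected manifold of minimal tripotents of $M''$. It vanishes exactly when $P_Cu(e)\neq0$. The product of these finitely many functions is zero, so one of them is zero.

Thus the summands $C$ that work for all minimal $e\in M''$ form a nonempty finite set. These sets decrease as $M''$ increases, so they have a common element by (C2).
\end{proof}

Assign one such $C$ to each $M'$. Let $M_C$ be the $\ell_\infty$-sum of the summands assigned to $C$, and let $x_C$ be the component of $x\in M$ in $M_C$. For minimal $e\in M_C$, the tripotent $u_C(e)=P_Cu(e)$ is nonzero, and \eqref{basic} gives
\begin{equation}\label{detect}
P_2(u_C(e))\Phi_C(x)=\psi_e(x)u_C(e),\qquad x\in M.
\end{equation}
Hence $\|\Phi_C(x)\|\geq\|x_C\|$. In particular $\Phi_C$ is isometric on $M_C$. If $\dim C<\infty$, put $d_C=\dim C-\dim M_C$.

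\begin{lemma}\label{count}
Let $\mathcal J$ be a finite set of finite-dimensional Cartan summands of $W$. Then
\[
\Phi^{-1}\Bigl(\bigoplus_{C\in\mathcal J}C\Bigr)\subset\bigoplus_{C\in\mathcal J}M_C
\qquad\text{and}\qquad\sum_{C\in\mathcal J}d_C\leq d .
\]
\end{lemma}
\begin{proof}
Let $x$ lie in the inverse image. Then $x_C=0$ for $C\notin\mathcal J$. So $x=x'+x''$ with $x'\in\bigoplus_{\mathcal J}M_C\subset\soc M$ and $x''\in M_{\rm na}$. Now $\Phi(x'')=\Phi(x)-\Phi(x')\in\soc W$, so $x''=0$ by Lemma \ref{nonatomic}. The inequality follows, because the inverse image has dimension at least $\sum_{\mathcal J}\dim C-d$.
\end{proof}

Call $C$ \emph{defective} if $\Phi_C$ is not a triple homomorphism.

\begin{lemma}\label{defective}
A defective summand $C$ is finite-dimensional, and \eqref{bounds} holds with $d_C$ in place of $d$. Consequently $d_C\geq1$ and $\dim C\leq d_C(d_C+1)/2$.
\end{lemma}
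\begin{proof}
Suppose first that $\Phi_C$ vanishes on the ideal complementary to $M_C$. Then $\Phi_C|_{M_C}$ is an isometry of corank at most $d$ which is not a triple homomorphism, and Proposition \ref{factor} applies.

Suppose next that $\Phi_C(x)\neq0$ for some $x$ orthogonal to $M_C$. By \eqref{basic}, $\Phi_C(x)$ is orthogonal to $u_C(e)$ for every minimal $e\in M_C$. The elements of $C$ with this property form a weak$^*$-closed subtriple. It therefore contains a nonzero tripotent, and with it a minimal tripotent $v$ of $C$. Since $P_2(u_C(e))=P_2(u_C(e))P_0(v)$ on $C$, \eqref{detect} shows that
\[
P_0(v)\Phi_C(z)=0\quad\Longrightarrow\quad z_C=0\qquad(z\in M).
\]
If $\Phi(z)\in C_2(v)+C_1(v)$, we deduce that $z_{C'}=0$ for every summand $C'$, including $C$. Then $z=0$ by Lemma \ref{nonatomic}. Thus $\tau(C)\leq d$, and $C$ is finite-dimensional. The displayed implication also gives $\dim M_C\leq\dim C_0(v)$. So $d_C\geq\tau(C)$, which implies \eqref{bounds}.

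For the last assertion we use \eqref{dim}. If $r=1$, then $\dim C=1+b\leq d_C$. If $r\geq2$ and $a=1$, then $\dim C=r(r+1)/2$ and $r\leq d_C$. If $a\geq2$, the first inequality of \eqref{bounds} gives $\dim C\leq rd_C$, and the second gives $r\leq(d_C+1)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{count} and \ref{defective}, the set $\mathcal J$ of defective summands has at most $d$ elements. Since $t(t+1)/2$ and $t(t-1)/2$ are superadditive on the nonnegative integers,
\[
\sum_{C\in\mathcal J}\dim C\leq\frac{d(d+1)}2,\qquad
\sum_{C\in\mathcal J}\dim M_C\leq\sum_{C\in\mathcal J}\frac{d_C(d_C-1)}2\leq\frac{d(d-1)}2 .
\]
For $C\notin\mathcal J$ we have $P_C(D)=0$. By (T4), $D$ embeds into $\bigoplus_{\mathcal J}C$, so it is finite-dimensional. Hence $D$ is a weak$^*$-closed ideal of $W$, and thus a sum of members of $\mathcal J$. Lemma \ref{count} gives $K\subset\bigoplus_{\mathcal J}M_C$. This proves both bounds, and Example \ref{symmetric} shows that they are attained.

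As $D\subset F$ is a direct summand of $W$, we have $F=D\oplus F'$ for an ideal $F'$. The $F'$-component of $\Phi$ is a triple homomorphism with kernel $K$. So $K$ is a finite-dimensional ideal, and $E=K\oplus E'$ in the same way. Let $J$ be the restriction of that homomorphism to $E'$, and let $\Theta$ be the $D$-component of $\Phi$. These maps have the required properties.
\end{proof}

\section{C$^*$-algebras}\label{seccstar}
We now take an isometry $\Phi\colon\A\to\B$, and again write $\Phi$ for its bidual.

\subsection{Finite corank}
\begin{proof}[Proof of Theorem \ref{cstar}(a)]
Every Cartan summand of $\B^{**}$ has the form $C=\mathbb B(\mathcal H)$. If $C$ is defective, then $C=\MM_n$ and $d_C\geq2n-1$ by Lemma \ref{defective}. So Lemma \ref{count} gives \eqref{list} for $D(\Phi)$.

In the unital case, consider also the summands $C$ which are not defective but for which the partial isometry $v=\Phi_C(1)$ is not unitary. The range of $\Phi_C$ has codimension at most $d$ and lies in $vv^*Cv^*v$. So $n=\dim\mathcal H$ is finite, $\dim M_C\leq(n-1)^2$, and again $d_C\geq2n-1$. For every remaining summand, $P_C(I(\Phi))=0$. As in the proof of Theorem \ref{main}, $I(\Phi)$ is a sum of summands of the two kinds just considered, and Lemma \ref{count} gives \eqref{list}.

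The dimension bound follows because $(t+1)^2/4$ is superadditive for $t\geq1$. The converse is Example \ref{algebras}.
\end{proof}

\subsection{Infinite corank}
Let $\kappa=\dens(\B/\Phi(\A))$, and call a set \emph{small} if its density character is at most $\kappa$. Let $N\subset\B^*$ be the annihilator of $\Phi(\A)$. Put $L=\Phi(\A^{**})$, so that $L=N^\perp$.

\begin{lemma}\label{lindelof}
Every closed subspace $Y\subset\B$ has a small closed subspace $Y_0$ with $\|\nu|_{Y_0}\|=\|\nu|_Y\|$ for all $\nu\in N$. If $Y^{\perp\perp}\cap L=0$, then $Y$ is small.
\end{lemma}
\begin{proof}
The weak$^*$-topology of the unit ball of $N=(\B/\Phi(\A))^*$ has a base of cardinality at most $\kappa$. For each rational $t>0$, consider the open sets $\{\nu\mid|\nu(y)|>t\}$, where $y$ runs over the unit ball of $Y$. At most $\kappa$ of them have the same union as all of them. Let $Y_0$ be the closed span of the elements $y$ so chosen.

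If $Y^{\perp\perp}\cap L=0$, then $N|_Y$ is norm dense in $Y^*$. So the restriction map $Y^*\to Y_0^*$ is isometric, and $Y=Y_0$.
\end{proof}

The next lemma is a bidual form of an argument found in \cite{K}, \cite{CLP} and \cite[Section 4]{M}.

\begin{lemma}\label{unitary}
If $w\in\A^{**}$ is unitary and $y=\Phi(w)$, then $L$ meets each of $\B^{**}(1-y^*y)$ and $(1-yy^*)\B^{**}$ only in $0$.
\end{lemma}
\begin{proof}
For a state $\rho$ of $\A$, choose $\varphi\in\B^*$ of norm one with $\varphi\Phi=\rho(w^*\,\cdot\,)$. Write $\varphi=\langle\pi(\cdot)\xi,\eta\rangle$, where $\pi$ is a normal representation of $\B^{**}$ and $\xi,\eta$ are unit vectors. From $\varphi(y)=1$ we get $\pi(y)\xi=\eta$ and $\pi(y)^*\eta=\xi$. So $\varphi$ vanishes on both spaces. If $\Phi(z)$ lies in one of them, then $\rho(w^*z)=0$ for all $\rho$, and $z=0$.
\end{proof}

\begin{lemma}\label{corner}
If $x\in\A$ and $\delta=\delta(x)$, then $L\cap\delta\B^{**}\delta=0$.
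\end{lemma}
\begin{proof}
We may assume that $\|x\|\leq1$. Let $\Phi(z)=\delta c\delta$ with $\|c\|\leq1$. Extending the polar decomposition maximally, write $x=w|x|$, where $w\in\A^{**}$ is a partial isometry with $(1-ww^*)\A^{**}(1-w^*w)=0$. Fix $n\geq1$. By the spectral theorem, $w$ is a sum of orthogonal partial isometries $f_0,\dots,f_n$ such that $x'=\sum_j(j/n)f_j$ satisfies $\|x-x'\|\leq1/n$. Then $\|\delta-\delta(x')\|\leq6/n$.

Fix $f=f_j$, and write $x'=\lambda f+g$ with $g\perp f$. Put
\[
y=\Phi(f),\qquad k=\Phi(g),\qquad R_1=(1-y^*y)^{1/2},\qquad R_2=(1-yy^*)^{1/2}.
\]
From $\|y\pm k\|\leq1$ we get $k^*k\leq R_1^2$ and $kk^*\leq R_2^2$. The same holds with $\Phi(gg^*g)$ in place of $k$. Represent $\B^{**}$ faithfully on a Hilbert space, and let $\xi,\eta$ be unit vectors. Since $R_2y=yR_1$, each of the vectors $k\xi$, $k^*y\xi$ and $ky^*y\xi$ has norm at most $\|R_1\xi\|$. Now $\delta(x')$ is $\lambda^3yR_1^2+\Phi(gg^*g)$ minus seven triple products in $\lambda y$ and $k$, each containing $k$. Hence
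\[
\|\delta\xi\|\leq9\|R_1\xi\|+6/n,\qquad\text{and symmetrically}\qquad\|\delta^*\eta\|\leq9\|R_2\eta\|+6/n .
\]
With $\theta=\|R_1\xi\|^2+\|R_2\eta\|^2$, we obtain
\begin{align*}
|\langle\Phi(z)\xi,\eta\rangle|&\leq\tfrac12\bigl(\|\delta\xi\|^2+\|\delta^*\eta\|^2\bigr)\leq81\theta+72/n^2,\\
|\langle y\xi,\eta\rangle|&\leq\tfrac12\bigl(\|y\xi\|+\|y^*\eta\|\bigr)\leq1-\theta/4 .
\end{align*}
So for $t=1/324$ we have $\|f\pm tz\|=\|y\pm t\Phi(z)\|\leq1+n^{-2}$. It follows that $f^*f+t^2z^*z\leq1+3n^{-2}$, and compressing by $f^*f$ gives $\|zf^*f\|^2\leq3/(tn)^2$. Summing over $j$,
\[
\|zw^*w\|^2=\Bigl\|\sum_jzf_j^*f_jz^*\Bigr\|\leq\frac{3(n+1)}{t^2n^2}.
\]
Letting $n\to\infty$ gives $zw^*w=0$. In the same way $ww^*z=0$, so $z=0$.
\end{proof}

\begin{lemma}\label{hereditary}
Every small subset of $D(\Phi)$ lies in a small hereditary C$^*$-subalgebra of $D(\Phi)$.
\end{lemma}
\begin{proof}
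Let $\delta=\delta(x)$ and $\varepsilon>0$. Put $p=\chi_{[\varepsilon,\infty)}(|\delta|)$ and $p'=\chi_{[\varepsilon,\infty)}(|\delta^*|)$. The weak$^*$-closed space $p'\B^{**}p$ lies in $\delta\B^{**}\delta$. So $\B\cap p'\B^{**}p$ is small by Lemmas \ref{lindelof} and \ref{corner}. Letting $\varepsilon\to0$ and using continuous functional calculus, we see that $\delta\B\delta$ is small. Since $\delta^*\in\overline{\delta^*\delta\B}$, the set $\delta^*\B\delta$ is small too.

Let $\delta_1,\delta_2$ be two such elements, and put $X=\overline{\delta_1^*\B\delta_2}$. Then $XX^*$ and $X^*X$ are small. Choose a small $X_0\subset X$ such that $X_0X_0^*$ and $XX^*$ have the same closed span. The space $X$ is the closed span of $XX^*X$, and hence of $X_0(X_0^*X)$. So $X$ is small.

Now let $Y_0\subset D(\Phi)$ be small. There are at most $\kappa$ elements $\delta(x_i)c_i$, with $c_i\in\B$, that generate a closed left ideal $R$ containing $Y_0\cup Y_0^*$. The hereditary subalgebra $R\cap R^*$ contains $Y_0$. It is the closed span of the sets $c_i^*\delta(x_i)^*\B\delta(x_j)c_j$, so it is small.
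\end{proof}

\begin{proof}[Proof of Theorem \ref{cstar}(b)]
Put $D=D(\Phi)$. By Lemmas \ref{lindelof} and \ref{hereditary}, there is a small hereditary subalgebra $H\subset D$ with $\|\nu|_H\|=\|\nu|_D\|$ for all $\nu\in N$. Let $p\leq z$ be the support projections of $H$ and $D$ in $\B^{**}$, and put $q=z-p$. The equality of norms implies that $\nu(c)=\nu(pcp)$ for $c\in z\B^{**}$ \cite[Proposition 1]{FR1}. Hence $q\B^{**}$ and $\B^{**}q$ lie in $L$.

Let $w\in\A^{**}$ be unitary and $y=\Phi(w)$. Lemma \ref{unitary} gives
\[
q\B^{**}(1-y^*y)=0=(1-yy^*)\B^{**}q .
\]
So, if $\bar q$ is the central support of $q$, the map $\bar q\Phi(\cdot)$ sends unitaries to unitaries of $\bar q\B^{**}$. By the Russo--Dye theorem \cite[Corollary 2]{RD}, which is used for the same purpose in \cite{M}, it is a unitary multiple of a Jordan $^*$-homomorphism. In particular it is a triple homomorphism, so $\bar qD=0$. As $q\leq z$, this forces $q=0$. Thus $D=H$ is small.

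Finally, suppose that both algebras are unital. Let $\B'=\B/D$, and let $v$ be the image of $\Phi(1)$ in $\B'$. Then $v$ is a partial isometry, and the image of $\Phi(\A)$ lies in $vv^*\B'v^*v$. So $\B'(1-v^*v)$ and $(1-vv^*)\B'$ are continuous images of $\B/\Phi(\A)$, and are small. The ideal generated by a projection $e\in\B'$ is the closed span of $(\B'e)(\B'e)^*$. Hence $I(\Phi)/D$ is small, and so is $I(\Phi)$. Optimality was shown in Example \ref{algebras}.
\end{proof}

\section{Questions}
Our proof of Theorem \ref{cstar}(b) uses the unitaries of $\A^{**}$, and we have not been able to avoid them.

\begin{question}
Does $\dens D(\Phi)\leq\dens(F/\Phi(E))$ hold for every isometry of infinite corank between JB$^*$-triples?
\end{question}

Condition \eqref{list} says that the numbers $\tau(C)$ of the summands of the defect ideal add up to at most $d$. Example \ref{sporadic} shows that this can fail for triples, since $\tau(\MM_{2,3})=4$.

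\begin{question}
Exactly which JB$^*$-triples are defect ideals of isometries of corank $d$?
\end{question}

Mori \cite{M} also treats real-linear isometries between self-adjoint parts. Lemma \ref{isotropy}(ii) depends on complex linearity, so our results do not cover them.

\begin{question}
What are the optimal bounds for JB-algebras and for real JB$^*$-triples?
\end{question}

\end{document}
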